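\documentclass[12pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\st}{St}
\DeclareMathOperator{\pr}{pr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{question}[theorem]{Question}

\begin{document}
\title[Dimension of chain recurrent sets]{The dimension of chain recurrent sets of generic mappings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 37B45; Secondary 37B20, 54C55, 54F45}
\keywords{ANR-space, chain recurrent point, dimension, generic map, $LC^n$-space, pseudoarc, solenoid, topological manifold}

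\begin{abstract}
Let $n\ge2$. We prove that a generic self-map $f$ of an $n$-dimensional $LC^{n-1}$-compactum satisfies $\dim CR(f)\le n-2$, where $CR(f)$ is the chain recurrent set. Both the bound and the hypothesis are optimal: generically, $\dim CR(f)=n-2$ on a certain $n$-dimensional absolute retract, and $\dim CR(f)=n$ on a certain $n$-dimensional $LC^{n-2}$-continuum. The set $CR(f)$ is generically zero-dimensional on all compact topological manifolds, ANR-compacta of dimension at most $2$, finite CW-complexes of dimension at most $3$, solenoids and the pseudoarc, but not on all finite CW-complexes of dimension $4$. This settles five of the six parts of a question of Krupski, Omiljanowski and Ungeheuer.
\end{abstract}

\maketitle

\section{Introduction}

Let $(X,d)$ be a compactum, that is, a compact metric space, and let $C(X,X)$ be the space of its continuous self-maps with the supremum metric $\hat d$. A property holds for a \emph{generic} map if it holds on a dense $G_\delta$-subset of $C(X,X)$. An \emph{$\epsilon$-chain} for $f$ from $x_0$ to $x_m$ is a sequence $x_0,\dots,x_m$, $m\ge1$, with $d(f(x_{i-1}),x_i)<\epsilon$ for $1\le i\le m$. We write $x\to y$ if there are $\epsilon$-chains from $x$ to $y$ for all $\epsilon>0$. The \emph{chain recurrent set} of $f$ is $CR(f)=\{x:x\to x\}$.

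Krupski, Omiljanowski and Ungeheuer \cite{KOU} introduced the class 0-$CR$ of compacta on which a generic map has a zero-dimensional chain recurrent set. Extending results on graphs \cite{Y} and PL-manifolds \cite{AHK}, they showed that it contains all polyhedra and all locally connected curves, and is closed under approximation by small retractions. Their theorems were later applied in \cite{Kato} and \cite{Kaw}. They asked \cite[Question 10.2]{KOU} whether 0-$CR$ contains (1) locally connected continua, (2) $LC^n$- or ANR-continua, (3) compact topological manifolds, (4) solenoids, (5) the pseudoarc, and (6) products, cones and suspensions of its members. We know of no earlier answer to any of these parts.

In Section~\ref{s:upper} we extend the theorem on polyhedra to a class of ANR-compacta which we call thin. The same proof shows that, for $n\ge2$,
\[
\dim CR(f)\le n-2
\]
for a generic map $f$ of \emph{any} $n$-dimensional $LC^{n-1}$-compactum. Section~\ref{s:members} contains the applications, including positive answers to (3), (4), (5), and to (6) for products of thin ANR-compacta.

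The answers to (1) and (2) are negative. In Section~\ref{s:AR} we show that the mapping cylinder of a loop filling the $3$-cube, an absolute retract, is not in 0-$CR$. In Section~\ref{s:rigid} we construct, for each $n\ge2$, an $n$-dimensional $LC^{n-2}$-continuum $M$ whose identity is an isolated point of $C(M,M)$. In Section~\ref{s:generic} these examples are used to prove that the inequality above is optimal in every dimension. It is an equality for generic maps of a suitable $n$-dimensional AR, while generic maps of a suitable $n$-dimensional $LC^{n-2}$-continuum have $\dim CR(f)=n$.

Several ingredients come from earlier work. The use of skeleta as trapping regions is taken from \cite{KOU}. Thinness is modelled on Borsuk's condition $(\Delta)$, and the retract of Section~\ref{s:AR} has what Borsuk called the singularity of Peano \cite{Bor}. The continuum $M$ is built in the manner of Pontryagin's surfaces (see \cite{Dra}), and forcing rigidity by infinitely many different primes is in the spirit of Cook \cite{Cook}.

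\section{Some general properties}

Standard results of dimension theory and of the theory of retracts are used as in \cite{Eng,Kur} and \cite{Bor,Hu}. In particular, a $k$-connected $LC^k$-compactum is an absolute extensor for compacta of dimension $\le k+1$ (Kuratowski--Dugundji).

A family of sets has \emph{order} $\le m$ if no point lies in more than $m$ of its members. For a compact set $A\subset X$, the Urysohn coefficient $d_m(A)$ is the infimum of the meshes of finite relatively open covers of $A$ of order $\le m$. Thus $\dim A\le m-1$ if and only if $d_m(A)=0$, and $d_1(A)<\epsilon$ if and only if all components of $A$ have diameters $<\epsilon$. If $d_m(A)<\epsilon$, then $d_m(A')<\epsilon$ for all compact sets $A'$ in some neighborhood of $A$.

The set $CR(f)$ is compact and nonempty, and it depends upper semi-continuously on $f$ \cite{BF}. So the sets $\{f:d_m(CR(f))<\epsilon\}$ are open, and Baire's theorem gives the following.

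\begin{lemma}\label{l:baire}
If $\{f:d_m(CR(f))<\epsilon\}$ is dense in $C(X,X)$ for each $\epsilon>0$, then $\{f:\dim CR(f)\le m-1\}$ is a dense $G_\delta$-set.
\end{lemma}

The next two lemmas belong to the elementary part of Conley's theory (compare \cite{A}). The first yields our upper bounds and the second a lower bound.

\begin{lemma}\label{l:trap}
If $B\subset X$ is closed and $g(B)\subset\inte B$, then $CR(g)\cap B\subset g(B)$. In particular, $CR(g)\cap B$ is closed and open in $CR(g)$.
\end{lemma}

\begin{proof}
For all small $\delta$, the $\delta$-neighborhood of $g(B)$ lies in $B$. A $\delta$-chain starting in $B$ then stays in this neighborhood from its first step on. Hence each point of $CR(g)\cap B$ is at distance $0$ from the compact set $g(B)$.
\end{proof}

\begin{lemma}\label{l:back}
If $Y\subset X$ is closed and nonempty and $Y\subset g(Y)$, then $Y\cap g^{-1}(y)\subset CR(g)$ for some $y\in Y$.
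\end{lemma}

\begin{proof}
For $y\in Y$ put $A(y)=\{x\in Y:x\to y\}$. This set is closed and contains the nonempty set $Y\cap g^{-1}(y)$. If $x\in A(y)$, then $A(x)\subset A(y)$. By compactness and Zorn's lemma, the family $\{A(y):y\in Y\}$ has a minimal member $A(y)$. For each $x\in A(y)$ we then have $x\in A(y)=A(x)$, that is, $x\in CR(g)$.
\end{proof}

\section{Thin spaces and the upper bound}\label{s:upper}

Simplicial complexes are finite and are identified with their polyhedra. The $i$-skeleton of $K$ is denoted by $K^{[i]}$. The \emph{carrier} of a point is the smallest simplex containing it.

\begin{definition}
A compactum $X$ is \emph{$k$-thin} if, for each $j\le k$, every map from a compact polyhedron of dimension $\le j$ into $X$ is a uniform limit of maps whose images have dimension $\le j$. It is \emph{thin} if it is $k$-thin for all $k$.
\end{definition}

Every compactum is $0$-thin. Every locally connected compactum is $1$-thin: subdivide the given graph finely and join the images of adjacent vertices by small arcs. The new image is a finite union of arcs and points.

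In Fact~\ref{f:real} and Lemma~\ref{l:skel}, $X$ is either an ANR-compactum or an $LC^{n-1}$-compactum. In the latter case we assume $\dim K\le n$.

\begin{fact}[{\cite[Chapters IV and V]{Hu}}]\label{f:real}
For each $\epsilon>0$ there is $0<\delta<\epsilon$ with the following property. If a subcomplex $L$ of a complex $K$ contains all vertices, and $\psi:L\to X$ satisfies $\diam\psi(\sigma\cap L)<\delta$ for all $\sigma\in K$, then $\psi$ extends over $K$ so that $\diam\psi(\sigma)<\epsilon$ for all $\sigma\in K$.
\end{fact}

\begin{lemma}\label{l:skel}
If $X$ is $k$-thin, then the maps $\psi$ with $\dim\psi(K^{[j]})\le j$ for all $j\le k$ are dense in $C(K,X)$.
\end{lemma}

\begin{proof}
For a fixed $j$ the condition defines a $G_\delta$-set, so it suffices to prove density for one $j$. Given $\psi$ and $\epsilon$, take $\delta$ from Fact~\ref{f:real}. Choose $\psi':K^{[j]}\to X$ within $\delta/4$ of $\psi|K^{[j]}$ and with image of dimension $\le j$. Subdivide $K$ so that the $\psi$-images of the new simplices have diameters $<\delta/4$, and put $\psi'=\psi$ at the new vertices outside $K^{[j]}$. Fact~\ref{f:real} extends $\psi'$ to a map $K\to X$ within $2\epsilon$ of $\psi$.
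\end{proof}

\begin{lemma}\label{l:canon}
Let $\{V_v\}$ be a finite open cover of a compactum $X$ with nerve $K$, and let $A_0,\dots,A_k\subset X$ be closed sets with $\dim A_i\le i$. Then there is a map $\varphi:X\to K$ such that
\begin{enumerate}
\item the preimage of the open star of each vertex $v$ lies in $V_v$;
\item $A_i\subset\inte\varphi^{-1}(K^{[i]})$ for $i\le k$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $i$. There are open sets $G_v\subset V_v$ which cover $A_i$ and form a family of order $\le i+1$. Let $N\subset\bigcup G_v$ be a closed neighborhood of $A_i$. The sets $G_v\cup(V_v\setminus N)\subset V_v$ form an open cover of $X$ which has order $\le i+1$ on $N$. Shrink the cover in this way successively for $i=0,\dots,k$. Each step preserves the bounds already obtained. A partition of unity subordinate to the last cover gives the barycentric coordinates of $\varphi$.
\end{proof}

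\begin{theorem}\label{t:upper}
\hfill
\begin{enumerate}
\item If $0\le k<n$ and $X$ is a $k$-thin $LC^{n-1}$-compactum with $\dim X\le n$, then $\dim CR(f)\le n-k-1$ for a generic $f$.
\item Every thin ANR-compactum belongs to 0-$CR$.
\end{enumerate}
\end{theorem}

\begin{proof}
Fix $f\in C(X,X)$ and $\epsilon>0$, and take $\delta$ from Fact~\ref{f:real}. Choose a finite cover of $X$ by nonempty open sets $V_v$ with $\diam V_v<\epsilon$ and $\diam f(V_v)<\delta/2$, and let $K$ be its nerve. In case (1) choose the cover so that $\dim K\le n$, and put $m=n-k$. In case (2) put $k=\dim K$ and $m=1$. By Lemma~\ref{l:baire}, it suffices to find $g$ with
\[
\hat d(f,g)<3\epsilon\quad\text{and}\quad d_m(CR(g))<\epsilon .
\]

Pick $x_v\in V_v$. By Fact~\ref{f:real}, the vertex map $v\mapsto f(x_v)$ extends to $\psi_0:K\to X$ with $\diam\psi_0(\sigma)<\epsilon$ for $\sigma\in K$. By Lemma~\ref{l:skel}, there is $\psi$ within $\epsilon$ of $\psi_0$ such that the sets $A_i=\psi(K^{[i]})$ satisfy $\dim A_i\le i$ for $i\le k$. Now take $\varphi$ from Lemma~\ref{l:canon} and put $g=\psi\varphi$.

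If $v$ is a vertex of the carrier of $\varphi(x)$, then $x\in V_v$. Therefore
\[
d(g(x),f(x))<\epsilon+d(\psi_0\varphi(x),\psi_0(v))+d(f(x_v),f(x))<3\epsilon .
\]

Let $B_i=\varphi^{-1}(K^{[i]})$ and $B_{-1}=\emptyset$. For $0\le i\le k$ we have $g(B_i)\subset A_i\subset\inte B_i$. By Lemma~\ref{l:trap}, the sets
\[
R_i=\begin{cases}CR(g)\cap(B_i\setminus B_{i-1}),&i\le k,\\ CR(g)\setminus B_k,&i>k,\end{cases}
\]
are open in $CR(g)$. For $\sigma\in K$, let $\st(\sigma)$ be the open star of the barycenter of $\sigma$ in the barycentric subdivision of $K$, and put
\[
G_\sigma=R_{\dim\sigma}\cap\varphi^{-1}(\st(\sigma)).
\]
These sets are open in $CR(g)$. They cover $CR(g)$, because $x\in G_\sigma$ when $\sigma$ is the carrier of $\varphi(x)$. Moreover, $G_\sigma\subset V_v$ for any vertex $v$ of $\sigma$, so $\diam G_\sigma<\epsilon$.

The sets $\st(\sigma)$ of distinct simplices of equal dimension are disjoint. So a point of $CR(g)\cap B_k$ lies in only one $G_\sigma$, and a point of $CR(g)\setminus B_k$ lies in at most $\dim K-k$ of them. Thus the cover has order $\le m$.
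\end{proof}

For $n=1$ and $k=0$ we recover the theorem of \cite{KOU} on locally connected curves. For $n\ge2$ the hypothesis with $k=1$ is automatic, which gives the following.

\begin{corollary}\label{c:upper}
If $n\ge2$ and $X$ is an $LC^{n-1}$-compactum of dimension $\le n$, for instance an $n$-dimensional ANR-compactum, then $\dim CR(f)\le n-2$ for a generic $f$. In particular, all $LC^1$-compacta of dimension $\le2$ belong to 0-$CR$.
\end{corollary}

\section{Manifolds and other members of 0-$CR$}\label{s:members}

\begin{proposition}\label{p:thin}
The following ANR-compacta are thin:
\begin{enumerate}
\item polyhedra;
\item ANR-compacta of dimension $\le2$;
\item compact topological manifolds, with or without boundary;
\item finite CW-complexes of dimension $\le3$;
\item finite products of thin ANR-compacta.
\end{enumerate}
\end{proposition}

\begin{proof}
Simplicial approximation gives (1), and (2) follows from $1$-thinness. For the rest, let $\psi:P\to X$ be a map of a compact polyhedron of dimension $\le j$.

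Suppose that an open set $U\subset X$ is identified with a Euclidean space or half-space, and put $W=\psi^{-1}(U)$. Take a locally finite triangulation of $W$, and replace $\psi|W$ by the simplexwise affine map into $U$ with the same values at the vertices. If the triangulation is fine enough, the value at each $p\in W$ changes by less than $\min\{\epsilon,\operatorname{dist}(p,P\setminus W)\}$. The new map is then continuous on $P$ and $\epsilon$-close to $\psi$. Its image is the union of $\psi(P)\setminus U$ and countably many compacta of dimension $\le j$.

Repeating this for finitely many such sets $U_1,\dots,U_s$, we approximate $\psi$ by a map whose image lies in the union of $X\setminus\bigcup U_i$ and countably many compacta of dimension $\le j$. By the countable sum theorem, this proves (3) when the $U_i$ are charts covering $X$. In (4) only $j=2$ needs a proof, and we let the $U_i$ be the open $3$-cells.

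For (5), let $\psi=(\psi_1,\psi_2):P\to X_1\times X_2$. Triangulate $P$ finely. By Lemma~\ref{l:skel}, we may assume that $\dim\psi_l(P^{[i]})\le i$ for $l=1,2$ and all $i$. There is a cellular approximation $D:P\to P\times P$ of the diagonal with $D(\sigma)\subset\sigma\times\sigma$ for all simplices $\sigma$. The map $(\psi_1\times\psi_2)D$ is close to $\psi$, and its image lies in
\[
\bigcup_{a+b=j}\psi_1(P^{[a]})\times\psi_2(P^{[b]}),
\]
a set of dimension $\le j$.
\end{proof}

We use two results of \cite{KOU}. By \cite[Theorem 2.5]{KOU}, a compactum belongs to 0-$CR$ if it has retractions arbitrarily close to the identity onto members of 0-$CR$. By \cite[Theorem 6.6]{KOU}, a generic map of an ANR-compactum without isolated points has perfect $CR(f)$. The same theorem shows that the periodic points are generically dense in $CR(f)$ if, in addition, the space has a base of open sets whose closures have the fixed point property. Combining these with Theorem~\ref{t:upper}, we obtain the following.

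\begin{corollary}\label{c:members}
All spaces listed in Proposition~\ref{p:thin}, and all their countable products, belong to 0-$CR$. For a generic map of a compact topological manifold of positive dimension, $CR(f)$ is a Cantor set in which the periodic points are dense.
\end{corollary}

In dimension one, a single trapping region suffices, and it can sometimes be found without local connectedness.

\begin{theorem}\label{t:curves}
All solenoids and the pseudoarc belong to 0-$CR$.
\end{theorem}

\begin{proof}
We begin with an observation. Let $w$ map $X$ into $\mathbb R/\mathbb Z$ or $[0,1]$, let $F$ be the set of multiples of $1/N$ in the target, and let $Z\subset X$ be closed and zero-dimensional. Then there are a closed neighborhood $B$ of $Z$ and a locally constant map $c:B\to F$ within distance $<1/N$ of $w|B$. To see this, split $Z$ into finitely many small disjoint compact sets and thicken them slightly.

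Fix $f\in C(X,X)$ and $\epsilon>0$. We find $g$ within $\epsilon$ of $f$ with $d_1(CR(g))<\epsilon$.

Let $X$ be a solenoid, regarded as a group with an invariant metric. Let $\chi:X\to\mathbb R/\mathbb Z$ be the projection onto the first circle, and let $e:\mathbb R\to X$ be the one-parameter subgroup with $\chi e(t)=t\bmod1$. Choose $N\ge2$ such that $d(e(t),0)<\epsilon$ for $|t|\le1/N$. The set $Z=\chi^{-1}(F)$ is zero-dimensional. The map $(z,t)\mapsto z+e(t)$ is a homeomorphism of $Z\times(0,1/N)$ onto $X\setminus Z$, so continua in $X\setminus Z$ have diameters $<\epsilon$.

Take $B$ and $c$ for $w=\chi f$. By Tietze's theorem, there is a map $a:X\to[-1/N,1/N]$ with $\chi f+a=c\bmod 1$ on $B$. Then $g=f+e\circ a$ is $\epsilon$-close to $f$, and $g(B)\subset Z\subset\inte B$. By Lemma~\ref{l:trap}, each component of $CR(g)$ lies in $Z$ or in $X\setminus Z$, so it has diameter $<\epsilon$.

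Now let $X$ be the pseudoarc. We use the following case of a theorem of Irwin and Solecki \cite{IS}: if $b_1,b_2$ are maps of the pseudoarc onto an arc and $\eta>0$, then $\hat d(b_1,b_2h)<\eta$ for some autohomeomorphism $h$.

The maps $X\to[0,1]$ whose fibers have diameters $<\epsilon$ form a nonempty open set, because $X$ is arc-like. Those with zero-dimensional fibers are dense, by Hurewicz's theorem \cite[\S45]{Kur}. Let $\varphi$ have both properties. After rescaling, $\varphi$ is onto. Choose $N$ such that $|\varphi(x)-\varphi(y)|\le2/N$ implies $d(x,y)<\epsilon$.

Take $B$ and $c$ for $Z=\varphi^{-1}(F)$ and $w=\varphi f$. Shrinking $B$, we may assume that
\[
B=\{x:\operatorname{dist}(\varphi(x),F)\le\eta\},\qquad 0<\eta<1/(2N).
\]
Extend $c$ to $b:X\to[0,1]$ with $\hat d(b,\varphi f)\le1/N$.

There is $g\in C(X,X)$ with $\hat d(\varphi g,b)<\eta$. If $b$ is constant, take a constant map. Otherwise, since maps of continua onto arcs are weakly confluent \cite{Nad}, some subcontinuum $X'$ satisfies $\varphi(X')=b(X)$. This $X'$ is a pseudoarc, and the Irwin--Solecki theorem gives a suitable homeomorphism $g:X\to X'$.

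Now $\hat d(\varphi g,\varphi f)<2/N$, so $\hat d(g,f)<\epsilon$. Also $g(B)\subset\inte B$. Each component of $CR(g)$ therefore lies in $B$ or in $X\setminus B$. Its $\varphi$-image has length $<1/N$, so its diameter is $<\epsilon$.
\end{proof}

\section{Absolute retracts outside 0-$CR$}\label{s:AR}

Let $2\le n\le\infty$ and $Y=[-1,1]^n$. Let $S$ be the boundary of the square $[-1,1]^2$, and let $\pr:Y\to[-1,1]^2$ be the projection onto the first two coordinates. Fix a continuous surjection $\theta:S\to Y$. Its mapping cylinder $C_n$ is obtained from the disjoint union of $Y$ and $S\times[0,1]$ by identifying $(s,0)$ with $\theta(s)$. We denote the class of $(s,t)$ by $[s,t]$.

The compactum $C_n$ has dimension $n$ by the sum theorem. It is an ANR by the Borsuk--Whitehead--Hanner adjunction theorem \cite[Chapter VI]{Hu}. Being contractible, it is an AR.

Define $q:C_n\to[-1,1]^2$ by $q[s,t]=ts$ and $q(Y)=\{0\}$. For $t>0$, the only preimage of $ts$ is $[s,t]$. The map $x\mapsto[\pr(x),1]$, defined on $\pr^{-1}(S)\subset Y$, extends to a map $u:C_n\to C_n$. It satisfies
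\begin{equation}\label{e:u}
qu(x)=\pr(x)\quad\text{for }x\in\pr^{-1}(S).
\end{equation}

The idea of the next proposition is that the disc $u([-1,1]^2\times\{0\})$ covers, in a stable way, a part of the open cylinder whose closure contains all of $Y$. So a point of $Y$ is reached by solving only two equations in $n$ unknowns. Below, $\|\cdot\|$ is the maximum norm.

\begin{proposition}\label{p:AR}
Let $X\supset C_n$ be a compactum and $r:X\to C_n$ a retraction such that
\begin{equation}\label{e:r}
\liminf_{t\to0^+}\diam r^{-1}([s,t])=0\quad\text{for each }s\in S.
\end{equation}
If $g\in C(X,X)$ and
\begin{equation}\label{e:g}
\|qrg(x)-\pr(x)\|<1/2\quad\text{for all }x\in\pr^{-1}(S),
\end{equation}
then $\dim CR(g)\ge n-2$.
\end{proposition}

\begin{proof}
By Lemma~\ref{l:back}, it suffices to show that $Y\cap g^{-1}(y)$ is nonempty and has dimension $\ge n-2$ for every $y\in Y$. Write $y=\theta(s)$, and choose $0<t_k<1/2$ with $t_k\to0$ and $\diam r^{-1}([s,t_k])\to0$.

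Put $(h_1,h_2)=qrg|Y$. For $i=1,2$, condition \eqref{e:g} gives $h_i<-1/2$ on the face $\{x_i=-1\}$ of $Y$, and $h_i>1/2$ on the face $\{x_i=1\}$. Hence $\{x\in Y:h_i(x)=t_ks_i\}$ is a partition in $Y$ between these faces.

Let $m$ be an integer with $2\le m\le n$. For $3\le i\le m$, let $L_i$ be any partition in $Y$ between the $i$-th pair of opposite faces, and put $L=Y\cap L_3\cap\dots\cap L_m$. Partitions between $m$ different pairs of opposite faces of a cube have a common point \cite[\S1.8]{Eng}. So there is $a_k\in L$ with $qrg(a_k)=t_ks$, that is,
\[
g(a_k)\in r^{-1}([s,t_k]).
\]
The sets on the right contain the points $[s,t_k]$, which converge to $y$, and their diameters tend to $0$. Hence $g(a_k)\to y$. Any limit point of $(a_k)$ lies in $L\cap g^{-1}(y)$.

Taking $m=2$ shows that $Y\cap g^{-1}(y)\ne\emptyset$. If $m\ge3$ and this set had dimension $\le m-3$, the separation theorem \cite[\S1.7]{Eng} would allow us to choose $L_3,\dots,L_m$ with $L\cap g^{-1}(y)=\emptyset$. So its dimension is at least $m-2$.
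\end{proof}

Condition \eqref{e:g} is open, and $g=ur$ satisfies it by \eqref{e:u}. Taking $X=C_n$ and $r=id$, we get the following.

\begin{theorem}\label{t:AR}
The $n$-dimensional absolute retract $C_n$ has a nonempty open set of self-maps $g$ with $\dim CR(g)\ge n-2$. In particular, $C_3\notin$ 0-$CR$.
\end{theorem}

\begin{example}\label{e:CW}
There is a finite CW-complex of dimension $4$ outside 0-$CR$. Let $n=3$ and let $D$ be the closed unit ball in $\mathbb R^3$. Attach $S\times D$ to $Y$ by the map $(s,b)\mapsto\theta(s)$ on $S\times\partial D$, and call the result $X$. Choose $s_0$ such that $\theta(s_0)$ is a vertex of $Y$. Then $X$ is a CW-complex, consisting of the faces of $Y$, the $3$-cell $\{s_0\}\times\inte D$ and the $4$-cell $(S\setminus\{s_0\})\times\inte D$.

Fix $b_0\in\partial D$ and embed $C_3$ in $X$ by $[s,t]\mapsto(s,(1-t)b_0)$. The formula $r(s,b)=[s,1-|b|]$, together with the identity on $Y$, defines a retraction $X\to C_3$. The sets $r^{-1}([s,t])$ converge to the point $\theta(s)$ as $t\to0$. So \eqref{e:r} holds and Proposition~\ref{p:AR} applies.
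\end{example}

\section{Locally connected continua with isolated identity}\label{s:rigid}

\begin{theorem}\label{t:rigid}
For each $n\ge2$ there is an $n$-dimensional, $(n-2)$-connected $LC^{n-2}$-continuum $M$ whose identity map is isolated in $C(M,M)$. In particular, $M\notin$ 0-$CR$.
\end{theorem}

We construct $n$-dimensional complexes $K_i$ and maps $\pi_i:K_{i+1}\to K_i$. Let $K_0$ be the boundary of an $(n+1)$-simplex. Given $K_i$, assign to its $n$-simplices $\sigma$ distinct primes $p_\sigma$ not used at earlier stages. Let $P_\sigma$ be the polyhedron obtained by attaching an $n$-cell to $\partial\sigma$ by a PL map of degree $p_\sigma$. It is $(n-2)$-connected, and the open cell is dense in it.

Replace each $\sigma$ by $P_\sigma$ to get $K_{i+1}$. Let $\pi_i$ be the identity on $K_i^{[n-1]}$ and the cone over the attaching map on each new cell. Thus $\pi_i$ sends $P_\sigma\setminus\partial\sigma$ onto the interior of $\sigma$. Triangulate $K_{i+1}$ so that all $P_\sigma$ and all simplices of $K_i^{[n-1]}$ are subcomplexes. Choose the triangulation so fine that the images of its simplices in $K_0,\dots,K_{i+1}$ have diameters $<1/(i+1)$.

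Let $M$ be the inverse limit, with projections $\rho_i:M\to K_i$. It is a continuum with $\dim M\le n$. For an $n$-simplex $\sigma$ of $K_i$ put
\[
M_\sigma=\rho_i^{-1}(\sigma)=\rho_{i+1}^{-1}(P_\sigma).
\]
For each $i$ these sets cover $M$, and the mesh of this cover tends to $0$ as $i\to\infty$.

\begin{lemma}
The continuum $M$ is $(n-2)$-connected and $LC^{n-2}$.
\end{lemma}

\begin{proof}
The projection $\rho_i$ is one-to-one over $L_i=K_i^{[n-1]}$, so we may write $L_0\subset L_1\subset\dots\subset M$. For an $n$-simplex $\sigma$ of $K_i$, we have $M_\sigma\cap L_i=\partial\sigma$ and $M_\sigma\cap L_{i+1}=P_\sigma^{[n-1]}$. Both are $(n-2)$-connected polyhedra, hence absolute extensors for compacta of dimension $\le n-1$. Distinct sets $M_\sigma$ of stage $i$ meet only in $L_i$.

Let $\alpha:S^k\to M$, where $k\le n-2$. Extending separately over each $\alpha^{-1}(M_\sigma)$, we get $\beta_i:S^k\to L_i$ which agrees with $\alpha$ on $\alpha^{-1}(L_i)$ and maps $\alpha^{-1}(M_\sigma)$ into $\partial\sigma$. Both $\beta_i$ and $\beta_{i+1}$ map $\alpha^{-1}(M_\sigma)$ into $P_\sigma^{[n-1]}$. Since $k+1\le n-1$, they are homotopic there relative to $\alpha^{-1}(\partial\sigma)$. These homotopies combine to a homotopy from $\beta_i$ to $\beta_{i+1}$.

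Concatenate the homotopies from stage $i$ on. Since the meshes tend to $0$, we obtain a homotopy from $\beta_i$ to $\alpha$ which keeps $\alpha^{-1}(M_\sigma)$ inside $M_\sigma$ for each $n$-simplex $\sigma$ of $K_i$. As $L_0$ is $(n-2)$-connected, so is $M$.

Now fix $i$. If $\alpha(S^k)$ is small enough, then $\rho_i\alpha(S^k)$ lies in the open star of a vertex $v$. The homotopy then stays in $N=\bigcup_{\sigma\ni v}M_\sigma$. The map $\beta_i$ takes values in the $(n-1)$-skeleton of the closed star of $v$, an $(n-2)$-connected subset of $N$. So $\alpha$ is null-homotopic in $N$, and $\diam N$ is uniformly small for large $i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:rigid}]
We use \v Cech cohomology. The integral cohomology of $(P_\sigma,\partial\sigma)$ is $\mathbb Z$, concentrated in degree $n$. Since $P_\sigma\setminus\partial\sigma$ is an open $n$-cell, it is generated by the elementary cochain of any $n$-simplex of $P_\sigma$. The map $(P_\sigma,\partial\sigma)\to(\sigma,\partial\sigma)$ induces multiplication by $\pm p_\sigma$. This has two consequences for any subring $R\subset\mathbb Q$.

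\begin{enumerate}
\item[(a)] If $A$ is a subcomplex of $K_i$ and $p_\sigma$ is invertible in $R$ for every $n$-simplex $\sigma$ of $A$, then $\pi_i^{-1}(A)\to A$ induces isomorphisms in cohomology with coefficients in $R$. This follows from the five lemma, applied relative to $A^{[n-1]}$.
\item[(b)] For an $n$-simplex $\tau$ of $K_i$, let $e_\tau\in H^n(M;R)$ be the pull-back of the class of its elementary cochain. These classes generate $H^n(M;R)$. If $\tau,\tau'\subset P_\sigma$, then $e_\tau=\pm e_{\tau'}$ and $e_\sigma=\pm p_\sigma e_\tau$.
\end{enumerate}

Let $a$ be the pull-back to $M$ of a generator of $H^n(K_0;\mathbb Z)$. Then $e_\tau=\pm a$ for the $n$-simplices $\tau$ of $K_0$. By (a), $a\ne0$ in $H^n(M;\mathbb Q)$. In particular, $\dim M=n$.

Let $g\in C(M,M)$ be so close to the identity that $\rho_0g$ and $\rho_0$ are homotopic. Then $g^*a=a$. We claim that
\begin{equation}\label{e:meet}
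g(M_\sigma)\cap M_\sigma\ne\emptyset\quad\text{for every $n$-simplex $\sigma$ of every $K_i$}.
\end{equation}

Fix $\sigma$, put $p=p_\sigma$, and let $R$ be the ring of rationals with denominators prime to $p$. Put $e=e_\tau$ for an $n$-simplex $\tau\subset P_\sigma$. All primes of the construction other than $p_\sigma$ are units of $R$. By (b), $a$ is therefore a unit multiple of $pe$, and each generator $e_\omega$ is a unit multiple of $a$ or of $e$. Thus $H^n(M;R)=Re$. Since $a$ is rationally nonzero, this cyclic module is free. Now $g^*a=a$ implies $g^*e=e$.

By (a), $H^n(M_\sigma;R)\cong H^n(P_\sigma;R)=\mathbb Z/p$, and the restriction of $e$ generates this group. On the other hand, $e$ vanishes on every closed set disjoint from $M_\sigma$. If \eqref{e:meet} failed, then $e=g^*e$ would vanish on $M_\sigma$, a contradiction.

Each $x\in M$ lies in sets $M_\sigma$ of arbitrarily small diameter. So \eqref{e:meet} and continuity give $g(x)=x$.
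\end{proof}

\section{Sharpness for generic maps}\label{s:generic}

We now pass from open sets of maps to generic maps by a condensation of singularities.

Let $B$ be a nondegenerate locally connected continuum. Form $B^+$ by attaching an arc to $B$ at one of its ends, and call the other end the \emph{root}. Put $X_0=B^+$. Obtain $X_i$ from $X_{i-1}$ by attaching a copy $B_i^+\supset B_i$ of $B^+\supset B$, of diameter $\le2^{-i}$, by its root to a point $x_i\in X_{i-1}$. Distances are added across attaching points. Choose $(x_i)$ so that, for each $j$, all points of some countable dense subset of $X_j$ occur infinitely often in the sequence. Let $T=T(B)$ be the completion of $\bigcup X_i$.

Collapsing later copies to their roots defines retractions $r_i:T\to X_i$ with $\hat d(r_i,id)\le2^{-i}$. Hence $T$ is a continuum and $\dim T=\dim B$. Following $r_i$ by the collapse of the rest of $X_i$ gives a retraction $r:T\to B_i$ such that
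\begin{equation}\label{e:single}
r^{-1}(x)=\{x\}\quad\text{for all but countably many }x\in B_i.
\end{equation}
Indeed, the only possible exceptions are the points $x_j$ and the point at which the arc is attached.

\begin{lemma}\label{l:tree}
If $B$ is an AR, then so is $T$. If $B$ is $k$-connected and $LC^k$, then $T$ is $LC^k$.
\end{lemma}

\begin{proof}
In the first case each $X_i$ is an AR, and a strong deformation retraction of $B_i^+$ to its root gives a $2^{-i}$-homotopy between $r_{i-1}$ and $r_i$. By concatenation, $r_i$ is $2^{-i}$-homotopic to the identity. So $T$ is contractible, and it is an ANR by Hanner's domination theorem \cite[Chapter IV]{Hu}.

In the second case each $X_i$ is $LC^k$, and $B^+$ is an absolute extensor for compacta of dimension $\le k+1$. Let $\alpha:S^j\to T$ with $j\le k$. The part of $r_i\alpha$ lying in $B_i^+$ can be contracted inside $B_i^+$, relative to the preimage of the root. So $r_{i-1}\alpha$ and $r_i\alpha$ are $2^{-i}$-homotopic. By concatenation, $\alpha$ is $2^{-i}$-homotopic to $r_i\alpha$. Fix a large $i$. If $\alpha$ has a small enough image, then $r_i\alpha$ is null-homotopic in a small subset of $X_i$, which proves the assertion.
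\end{proof}

\begin{lemma}\label{l:dense}
Let $u\in C(B,B)$. The maps $g\in C(T,T)$ such that $g^m|B_i$ is the copy of $u$ on $B_i$, for some $m,i\ge1$, are dense in $C(T,T)$.
\end{lemma}

\begin{proof}
Fix $f$ and $\epsilon>0$. By Lemma~\ref{l:tree} with $k=0$, there is $0<\delta<\epsilon$ such that points at distance $<\delta$ are joined by a path of diameter $<\epsilon$. Since $CR(f)\ne\emptyset$, there is a $\delta/2$-chain $z_0,\dots,z_m=z_0$ for $f$. After a small perturbation, each $z_l$ occurs infinitely often in $(x_i)$.

Choose $N$ such that all $z_l$ lie in $X_N$, $2^{-N}<\delta/2$, and $\hat d(fr_N,f)<\epsilon$. Choose distinct $i_0,\dots,i_{m-1}>N$ with $x_{i_l}=z_l$, and put $i_m=i_0$. Let $E=X_N\cup\bigcup_lB^+_{i_l}$. Collapsing all other copies gives a retraction $r_E:T\to E$ with $r_Nr_E=r_N$.

Define $f':E\to T$ as follows. On $X_N$ it equals $f$. It maps $B_{i_l}$ to $B_{i_{l+1}}$ by the copy of the identity if $l<m-1$, and by the copy of $u$ if $l=m-1$. All points of $B_{i_{l+1}}$ are within $\delta$ of $f(z_l)$. So on the arc of $B^+_{i_l}$ we may let $f'$ be a path of diameter $<\epsilon$ joining the two values already prescribed.

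Then $g=f'r_E$ is within $\epsilon$ of $fr_N$, hence within $2\epsilon$ of $f$, and $g^m|B_{i_0}$ is the copy of $u$.
\end{proof}

\begin{theorem}\label{t:sharp}
Let $n\ge2$.
\begin{enumerate}
\item There is an $n$-dimensional compact AR on which a generic map satisfies $\dim CR(f)=n-2$.
\item There is an $n$-dimensional $LC^{n-2}$-continuum on which a generic map satisfies $\dim CR(f)=n$.
\item There is a compact AR on which a generic map has an infinite-dimensional chain recurrent set.
\end{enumerate}
\end{theorem}

\begin{proof}
We use the inclusion $CR(h^m)\subset CR(h)$, which is immediate from the definition.

For (1) and (3), take $T=T(C_n)$, with $n=\infty$ in (3). It is an AR by Lemma~\ref{l:tree}. Let $u$ be as in \eqref{e:u}, and let $g,m,i$ be as in Lemma~\ref{l:dense}. The retraction $r:T\to B_i$ satisfies \eqref{e:r}, by \eqref{e:single}. For all $h$ near $g$, the map $h^m$ satisfies \eqref{e:g}. Hence $\dim CR(h)\ge n-2$ on a dense open subset of $C(T,T)$. For finite $n$, the reverse inequality holds generically by Corollary~\ref{c:upper}.

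For (2), take $T=T(M)$ and $u=id$, and again let $g,m,i$ be as in Lemma~\ref{l:dense}. For all $h$ near $g$, the map $rh^m|B_i$ is near the identity, so it is the identity by Theorem~\ref{t:rigid}. By \eqref{e:single}, $h^m$ fixes a dense subset of $B_i$, and hence all of $B_i$. Thus $B_i\subset CR(h)$, and $\dim CR(h)=n$ on a dense open subset of $C(T,T)$.
\end{proof}

\section{Final remarks and questions}

Putting together Theorems~\ref{t:upper}, \ref{t:AR} and \ref{t:rigid}, Corollaries~\ref{c:upper} and \ref{c:members}, and Example~\ref{e:CW}, we can locate exactly where membership in 0-$CR$ first fails.

\begin{corollary}
The least dimension of a space outside 0-$CR$ is
\begin{enumerate}
\item $2$ among locally connected continua;
\item $3$ among $LC^k$-continua for any $k\ge1$, among ANR-continua, and among compact absolute retracts;
\item $4$ among finite CW-complexes.
\end{enumerate}
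\end{corollary}

We have treated part (6) of the question in \cite{KOU} only for products of thin ANR-compacta, and we do not know the answer in general.

\begin{question}
Is 0-$CR$ closed under products, cones and suspensions?
\end{question}

The obstruction of Section~\ref{s:AR} depends on a disc that stably covers a cell of higher dimension. This suggests the following question.

\begin{question}
Does every compact ANR homology manifold belong to 0-$CR$?
\end{question}

\begin{thebibliography}{99}

\bibitem{A} E. Akin, \emph{The General Topology of Dynamical Systems}, Amer. Math. Soc., Providence, 1993.

\bibitem{AHK} E. Akin, M. Hurley and J. A. Kennedy, \emph{Dynamics of topologically generic homeomorphisms}, Mem. Amer. Math. Soc. 164 (2003), no. 783.

\bibitem{BF} L. Block and J. E. Franke, \emph{The chain recurrent set, attractors, and explosions}, Ergodic Theory Dynam. Systems 5 (1985), 321--327.

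\bibitem{Bor} K. Borsuk, \emph{Theory of Retracts}, PWN, Warsaw, 1967.

\bibitem{Cook} H. Cook, \emph{Continua which admit only the identity mapping onto non-degenerate subcontinua}, Fund. Math. 60 (1967), 241--249.

\bibitem{Dra} A. N. Dranishnikov, \emph{Cohomological dimension theory of compact metric spaces}, arXiv:math/0501523.

\bibitem{Eng} R. Engelking, \emph{Dimension Theory}, North-Holland and PWN, 1978.

\bibitem{Hu} S.-T. Hu, \emph{Theory of Retracts}, Wayne State Univ. Press, Detroit, 1965.

\bibitem{IS} T. Irwin and S. Solecki, \emph{Projective Fra\"{\i}ss\'e limits and the pseudo-arc}, Trans. Amer. Math. Soc. 358 (2006), 3077--3096.

\bibitem{Kato} H. Kato, \emph{Takens-type reconstruction theorems of one-sided dynamical systems on compact metric spaces}, arXiv:2009.01482.

\bibitem{Kaw} N. Kawaguchi, \emph{Shadowing and the basins of terminal chain components}, arXiv:2402.15129.

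\bibitem{KOU} P. Krupski, K. Omiljanowski and K. Ungeheuer, \emph{Chain recurrent sets of generic mappings on compact spaces}, arXiv:1312.7324. Statement numbers refer to the version of December 2013.

\bibitem{Kur} K. Kuratowski, \emph{Topology}, vol. II, Academic Press and PWN, 1968.

\bibitem{Nad} S. B. Nadler, Jr., \emph{Continuum Theory: An Introduction}, Marcel Dekker, New York, 1992.

\bibitem{Y} K. Yokoi, \emph{The size of the chain recurrent set for generic maps on an $n$-dimensional locally $(n-1)$-connected compact space}, Colloq. Math. 119 (2010), 229--236.

\end{thebibliography}

\end{document}
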